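\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\title{The drawings of $K_n$ with a given rotation scheme\\ form a contractible space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Gioan's Theorem, two good drawings of $K_n$ in the sphere with the same rotation scheme are joined by a sequence of Reidemeister moves. Thus the space of drawings with a given rotation scheme is connected. We prove that it is contractible. It follows that the sequence of moves is itself unique up to three kinds of local change. The result extends to every connected graph: each class of drawings under Reidemeister moves is contractible, and two drawings are in the same class if and only if all their three-edge subdrawings are. As an application, we find all connected graphs whose good drawings are determined by their crossing pairs, up to Reidemeister moves and reflection.
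\end{abstract}

\section{Introduction}

We prove the following strengthening of Gioan's Theorem. Its terms are explained just below.

\begin{theorem}[Contractibility Theorem]\label{th:main}
Let $D_0$ be a good drawing of $K_n$ in the sphere. Then the space of all drawings of $K_n$ having the same rotation scheme as $D_0$ is contractible.
\end{theorem}

Graphs are finite and simple, and the sphere is oriented. In a \emph{drawing}:
\begin{itemize}[itemsep=0pt]
\item each edge is a tame simple arc containing no vertex other than its ends; and
\item two edges share at most one point, which is a common end or a crossing.
\end{itemize}
Any number of edges may cross at one point; the drawing is \emph{good} if no three do. The \emph{rotation scheme} lists the cyclic order of the edges at each vertex. Two drawings are \emph{isomorphic} if an orientation-preserving homeomorphism of the sphere takes one to the other, preserving labels.

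An edge passing through a crossing point of other edges can be \emph{pushed} slightly off that point, to either side. The inverse operation is a \emph{pull}. A \emph{Reidemeister move} pulls an edge onto a crossing of exactly two other edges and pushes it off on the opposite side. Two good drawings are \emph{equivalent} if they are related by Reidemeister moves and isomorphism. Gioan's Theorem states that good drawings of $K_n$ with the same rotation scheme are equivalent.

The rotation scheme of a drawing of $K_n$ determines which edges cross, and in which direction. Parametrize each edge by $[0,1]$ and, for each ordered crossing pair $(e,f)$, record the parameter $t_{e,f}$ at which $e$ meets $f$. The vector $(t_{e,f})\in(0,1)^N$ then determines the parametrized drawing up to an orientation-preserving homeomorphism of the sphere. The \emph{space} of a family of drawings is the set of these vectors, taken over all its members and all parametrizations, with the Euclidean topology. A Reidemeister move is a path in the space of Theorem~\ref{th:main}, so Gioan's Theorem makes that space connected.

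Simple connectedness also has a concrete meaning. A point at which four edges cross can be resolved into ordinary crossings in eight ways. Reidemeister moves join these in a cycle, which we call an \emph{octagon}.

\begin{corollary}\label{co:relations}
Any two sequences of Reidemeister moves leading from one good drawing to another can be converted into each other by the following changes:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item inserting or deleting a move immediately followed by its inverse;
\item exchanging two consecutive moves on disjoint triangles; and
\item replacing four moves that go half way round an octagon by the four that go round the other half.
\end{enumerate}
\end{corollary}

Gioan announced his theorem in 2005 \cite{g05}. The first complete proof to be published is that of Arroyo, McQuillan, Richter, and Salazar \cite{amrs}; others are due to Schaefer \cite{sch} and Gioan \cite{g22}. Schaefer extended it to $K_n$ minus a non-perfect matching. Aichholzer et al.\ \cite{ach} extended it to complete multipartite graphs, for which the crossings and their directions must be prescribed as well. They also showed that, for other graphs, even this information need not suffice.

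All of these results are about connectedness. The closest precedents for Theorem~\ref{th:main} known to us concern pseudolines. The work of Sturmfels and Ziegler \cite{sz} on extension spaces gives the homotopy type of the set of perturbations of a single multiple point. Squares and octagons play the role they have in Corollary~\ref{co:relations} for arrangements of pseudolines \cite{ssv,hs}.

Our results are not confined to complete graphs. The \emph{class} of a good drawing $D_0$ consists of the drawings obtained from it by pushes, pulls, and isomorphisms. We shall see that its good members are exactly the drawings equivalent to $D_0$.

\begin{theorem}\label{th:general}
For every good drawing $D_0$ of a connected graph, the space of the class of $D_0$ is contractible. Corollary~\ref{co:relations} holds for all connected graphs.
\end{theorem}

The next theorem identifies the classes. We write $D[H]$ for the subdrawing of $D$ that represents $H$.

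\begin{theorem}[Three-Edge Theorem]\label{th:three}
Two good drawings $D_1$ and $D_2$ of a connected graph are equivalent if and only if $D_1[H]$ and $D_2[H]$ are equivalent for every subgraph $H$ formed by at most three edges and their ends.
\end{theorem}

Gioan and Schaefer state their theorems for drawings in which the same pairs of edges cross, and they allow a reflection. We determine exactly how far that version extends. An edge \emph{misses} a vertex if the vertex is neither an end of the edge nor adjacent to one.

\begin{theorem}[Crossing Pairs Theorem]\label{th:pairs}
Let $G$ be a connected graph with at least five vertices. Any two good drawings of $G$ with the same crossing pairs are equivalent up to reflection if and only if:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item no edge misses two vertices;
\item every vertex has degree at least $3$; and
\item every two vertices have a common neighbour.
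\end{enumerate}
\end{theorem}

(By inspection, every smaller connected graph has the property.) Theorem~\ref{th:pairs} includes Schaefer's graphs. It also includes $K_n$ minus a perfect matching for $n\ge6$, and every complete multipartite graph that is neither bipartite nor of the form $K_{1,1,t}$.

We prove contractibility by adding one edge at a time to a partially ordered set of drawings, as Sturmfels and Ziegler do for oriented matroids. Topological terms applied to a finite poset refer to its order complex. We use three standard facts \cite{q}.
\begin{enumerate}[label=(Q\arabic*),itemsep=0pt]
\item An order-preserving map $P\to Q$ is a homotopy equivalence if the preimages of all the sets $Q_{\le q}$ are contractible, or if those of all the sets $Q_{\ge q}$ are.
\item If $\rho:P\to P$ is order-preserving, and either $\rho(p)\ge p$ for all $p$ or $\rho(p)\le p$ for all $p$, then $P$ is homotopy equivalent to $\rho(P)$.
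\item If $P$ and $Q$ have greatest elements, then $P\times Q$ minus its greatest element is homeomorphic to the join of $P$ and $Q$, each minus its greatest element.
\end{enumerate}
The following consequence is due to Babson (see \cite{sz}).

\begin{lemma}\label{lm:babson}
Let $\pi:P\to Q$ be an order-preserving map of finite posets. Suppose that, for each $q\in Q$, the fibre $\pi^{-1}(q)$ is contractible, and so is $\{r\in\pi^{-1}(q):r\le p\}$ whenever $\pi(p)\ge q$. Then $\pi$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By (Q1), the inclusion of $\pi^{-1}(q)$ in $\pi^{-1}(Q_{\ge q})$ is a homotopy equivalence. So $\pi^{-1}(Q_{\ge q})$ is contractible, and (Q1) applies to $\pi$.
\end{proof}

\section{Proof of the Contractibility Theorem}\label{sec:contract}

In this section we prove Theorem~\ref{th:general}, which implies Theorem~\ref{th:main}. Indeed, a drawing of $K_n$ with the rotation scheme of $D_0$ can be pushed to a good drawing with that scheme, and so lies in the class of $D_0$ by Gioan's Theorem.

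Orient all the edges, and let $\times_{e,f}$ denote the crossing of $e$ and $f$. Let $\eps(e,f)$ be $1$ if $f$ crosses $e$ from right to left, $-1$ if it does so from left to right, and $0$ if they do not cross. The rotation scheme together with $\eps$ is the \emph{extended rotation scheme}. If $f$ and $g$ both cross $e$, let $\omega(e;f,g)$ be $1$, $0$, or $-1$ according as $e$ meets $f$ before, at the same point as, or after $g$. Otherwise let it be $0$. Put
\[
\tau(e;f,g)=\eps(e,f)\,\eps(e,g)\,\omega(e;f,g).
\]
Reversing any one of $e,f,g$ changes the signs of all of $\tau(e;f,g)$, $\tau(f;g,e)$, and $\tau(g;e,f)$. Equalities among them are therefore independent of the orientations.

Suppose $e,f,g$ pairwise cross at three different points. Their \emph{segments} between these points form a simple closed curve, and their six remaining pieces are the \emph{tails}. The two tails at a corner lie on the same side of the curve: on the right if the curve turns left there, and vice versa. If all six tails lie on one side, then, following \cite{amrs}, the closed disc on the other side is the \emph{pre-Reidemeister triangle} of $e,f,g$.

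\begin{enumerate}[label=(F\arabic*)]
\item A drawing of a connected graph is determined up to isomorphism by its extended rotation scheme and the values of $\tau$.
\item Three edges that pairwise cross at different points have a pre-Reidemeister triangle if and only if $\tau(e;f,g)=\tau(f;g,e)=\tau(g;e,f)$.
\end{enumerate}
For (F1), the data give the order of the crossings along each edge and the rotation at each crossing point. They thus determine the plane map obtained by turning the crossing points into vertices \cite[Thm.~3.2.4]{mt}. For (F2), orient the edges so that the closed curve follows $e$, $f$, $g$ in turn. Then $\tau(e;f,g)=\eps(g,e)\eps(e,f)$, and cyclically. So the three values agree exactly when $\eps(e,f)=\eps(f,g)=\eps(g,e)$, that is, when the curve turns the same way at every corner.

Let $p$ be a crossing point of $D-e$, lying on the edges $f_1,\dots,f_k$. A \emph{fan} for $e$ at $p$ is a pre-Reidemeister triangle of $e,f_1,f_k$ that contains no vertex, meets no edges except $e,f_1,\dots,f_k$, and is cut into $k-1$ triangles by the segments of $f_2,\dots,f_{k-1}$ from $e$ to $p$. Pushing $e$ off $p$ creates a fan, and $e$ can be pulled onto $p$ exactly when there is one. To \emph{slide} $e$ over $p$ is to pull it onto $p$ and push it off on the other side.

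\begin{lemma}\label{lm:lift}
Let $D$ be a drawing and $e$ an edge. Any push or pull in $D-e$ can be carried out in $D$ after some pushes and pulls of $e$. If $D$ is good, then any Reidemeister move in $D-e$ can be carried out in $D$ after at most one Reidemeister move of $e$.
\end{lemma}

\begin{proof}
First push $e$ off all crossing points of $D-e$. A push in $D-e$ can now be made in a small disc that avoids $e$.

A pull of an edge $a$ onto $p$ takes place near a fan $\Delta$ of $D-e$, formed by $a$ and $f_1,\dots,f_k$. It suffices to move $e$ out of $\Delta$. The ends of $e$ are outside $\Delta$, and $e$ crosses each of its three segments at most once. So $e\cap\Delta$, if not empty, is one arc joining two segments. If these belong to $f_1$ and $f_k$, slide $e$ over $p$. Otherwise we may assume that the arc starts on $a$ and then crosses $f_j,f_{j-1},\dots,f_1$. Slide $e$ over $\times_{a,f_j},\dots,\times_{a,f_1}$ in turn. When $D$ is good, $k=2$ and only one slide is used.
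\end{proof}

Now fix a good drawing $D_0$ of a graph $G$. For $F\subseteq E(G)$, let $D_0[F]$ be the subdrawing consisting of the edges in $F$ and \emph{all} the vertices, and let $\cD(F)$ be its class.

Three edges form a \emph{free} triple in a drawing if they pairwise cross, and either pass through a common point or have a pre-Reidemeister triangle containing no vertex. A push of $e$ off $p$ turns each triple consisting of $e$ and two other edges through $p$ into a small triangle. On any other three edges, taken together with all the vertices, it acts as an isotopy. This gives the following fact.
\begin{enumerate}[label=(F3)]
\item Pushes and pulls preserve the extended rotation scheme, the set of free triples, and the values of $\tau$ on triples that are not free.
\end{enumerate}

A \emph{system} on $F$ assigns to each $e\in F$ a linear order, with ties allowed, of the edges of $F$ that cross $e$ in $D_0$. Using the signs $\eps$ of $D_0$, a system has values $\tau(e;f,g)$. It is \emph{admissible} if:
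\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item on each triple that is not free in $D_0$, the values of $\tau$ are those of $D_0$; and
\item on each free triple, $\tau(e;f,g)=\tau(f;g,e)=\tau(g;e,f)$.
\end{enumerate}
By (F2) and (F3), every drawing in $\cD(F)$ has an admissible system. Let $\cS(F)$ be the set of admissible systems, where $s\le s'$ means that $s$ arises from $s'$ by breaking ties. For $e\notin F$, restriction is an order-preserving map $\pi:\cS(F+e)\to\cS(F)$.

The next lemma describes the fibres of $\pi$ and is the heart of the proof. The extremal argument in its second claim is adapted from the sliding lemma of \cite{amrs}.

\begin{lemma}\label{lm:fibre}
Let $D\in\cD(F+e)$, and let $s$ be the system of $D-e$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Each $r\in\pi^{-1}(s)$ is the system of a drawing obtained from $D$ by pushing and pulling $e$. If $D$ is good and $r$ has no ties, then Reidemeister moves suffice.
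\item Prescribe non-zero values of $\tau$ on any set of triples containing $e$. The members of $\pi^{-1}(s)$ with these values form a poset that is empty or contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of edges of $F$ that cross $e$, reoriented so that they all cross it in the same direction. A \emph{point} will mean a crossing point of $D-e$. Let $r\in\pi^{-1}(s)$, let $f\in X$, and let $p$ be a point on $f$. Define $x_r(p,f)$ to be $-$, $0$, or $+$ according as, in the order that $r$ assigns to $f$, the other edges through $p$ precede $e$, are tied with $e$, or follow $e$.

If $f$ and $g$ pass through $p$ and $\{e,f,g\}$ is free, then (A2) says that $x_r(p,f)=x_r(p,g)$ and that this sign determines $\tau(e;f,g)$. Call $p$ \emph{movable} if $\{e,f,g\}$ is free for every two edges $f,g$ through $p$. In that case we write simply $x_r(p)$.

If $p$ is not movable, then $x_r(p,f)$ is non-zero and independent of $r$. This follows from (A1) if $\{e,f,g\}$ is not free for some $g$ through $p$. Otherwise $x_r(p,f)=x_r(p,g)$ for all $g$ through $p$, and the previous case applies to one such $g$.

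Let $L$ be the set of assignments $x$ of signs to the movable points with the following property. Along each $f\in X$, with the constant signs at the other points included, we see first minus signs, then at most one zero, then plus signs. Order $L$ coordinatewise, with $0$ above both $+$ and $-$. Then $r\mapsto x_r$ is an order embedding of $\pi^{-1}(s)$ in $L$.

Say that $x\in L$ is \emph{realized} if it comes from a drawing obtained from $D$ by pushing and pulling $e$. A movable point $p$ is \emph{exposed} in $x$ if $x(p)=+$ and, on every edge through $p$, all earlier points have sign $-$.

\begin{claim}\label{cl:pull}
If $x$ is realized and $p$ is exposed in $x$, then $e$ can be pulled onto $p$.
\end{claim}

Among the edges through $p$, let $f$ and $g$ be the first and last to cross $e$. The triangle $\Delta$ of $e,f,g$ contains no vertex, by (F3). Its $f$- and $g$-segments contain no point other than $p$. Any further edge that enters $\Delta$ meets its boundary twice, so it crosses the $e$-segment and passes through $p$. Conversely, every other edge through $p$ crosses the $e$-segment, by the choice of $f$ and $g$. Hence $\Delta$ is a fan, which proves the claim.

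\begin{claim}\label{cl:exposed}
Let $x,y\in L$ have no zeros, and let $x$ be realized. If the set $Y=\{p:x(p)=+,\ y(p)=-\}$ is not empty, then it contains a point exposed in $x$.
\end{claim}

The \emph{leading} point of an edge in $X$ is its first point with sign $+$ in $x$. If an edge contains a point of $Y$, then its leading point has sign $-$ in $y$, and so is movable and belongs to $Y$. For $p\in Y$, let $I(p)$ be the shortest subarc of $e$ meeting all the edges through $p$. Among the points of $Y$ that lead on at least one edge, choose $p$ with $I(p)$ minimal.

Suppose $p$ leads on $f$ but not on another edge $g$ through $p$. Let $p'\in Y$ be the leading point of $g$. Each other edge through $p'$ enters the vertex-free triangle of $e,f,g$ at $p'$. It cannot leave across $g$, and the $f$-segment contains no point but $p$. It therefore crosses $e$ strictly between $f$ and $g$. So $I(p')\subsetneq I(p)$, a contradiction. Thus $p$ is exposed, which proves the claim.

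\medskip
Both claims also hold with the roles of $+$ and $-$ exchanged, as we see by reversing the edges in $X$. We now show that every $y\in L$ is realized. Push $e$ off all points, obtaining some $x$ without zeros. If $y$ has no zeros and $y\ne x$, then the claims let us slide $e$ over a point where $x$ and $y$ differ, which changes only that sign. Repeating this, we reach $y$. If $y$ has zeros, first reach the assignment in which they are replaced by $+$, and then use Claim~\ref{cl:pull} to pull $e$ onto these points one at a time. This proves (a), and shows that $\pi^{-1}(s)$ is isomorphic to $L$.

For (b), we must show that a non-empty set $L'\subseteq L$, defined by prescribing non-zero signs at some movable points, is contractible. We use induction on the number of unprescribed points. Let $x(p)=-$ if all members of $L'$ have sign $-$ at $p$, and $x(p)=+$ otherwise. Let $y(p)=+$ if all members have sign $+$ at $p$, and $y(p)=-$ otherwise. Both $x$ and $y$ are in $L'$. If $x=y$, then $L'$ has just one element.

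Otherwise, Claim~\ref{cl:exposed} gives an unprescribed point $p$ exposed in $x$. On every edge through $p$, the earlier points have sign $-$ in all members of $L'$. Hence changing a $+$ at $p$ to $0$ defines an order-preserving, weakly increasing map $L'\to L'$. On its image, changing a $0$ at $p$ to $-$ is order-preserving and weakly decreasing. By (Q2), $L'$ is homotopy equivalent to its subset with sign $-$ at $p$, and the induction applies.
\end{proof}

\begin{lemma}\label{lm:systems}
For every $F\subseteq E(G)$, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Each $s\in\cS(F)$ is the system of a drawing in $\cD(F)$. If $s$ has no ties, then it is the system of a drawing obtained from $D_0[F]$ by Reidemeister moves.
\item For $e\notin F$, the map $\pi:\cS(F+e)\to\cS(F)$ satisfies the hypotheses of Lemma~\ref{lm:babson}.
\item $\cS(F)$ is contractible.
\end{enumerate}
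\end{lemma}

\begin{proof}
Part (a) is trivial for $F=\varnothing$. Suppose it holds for $F$, and let $s\in\cS(F)$. By Lemma~\ref{lm:lift}, there is $D\in\cD(F+e)$ such that $D-e$ has system $s$. If $s$ has no ties, then $D$ can be reached by Reidemeister moves. Lemma~\ref{lm:fibre}(a) now gives (a) for $F+e$.

This also shows that $\pi^{-1}(s)$ is non-empty, and hence contractible by Lemma~\ref{lm:fibre}(b). Let $r'\in\cS(F+e)$ satisfy $\pi(r')\ge s$. A member of $\pi^{-1}(s)$ lies below $r'$ exactly when it has the non-zero values of $r'$ on the triples containing $e$. By Lemma~\ref{lm:fibre}(b), it remains to find one such member. Take a drawing with system $r'$, and push $e$ off all crossing points of the other edges. In the resulting system no tie involves $e$, so we may break the remaining ties as $s$ does. This proves (b).

Since $\cS(\varnothing)$ is a point, (c) follows from (b) and Lemma~\ref{lm:babson}.
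\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Write $\cS=\cS(E(G))$. By Lemma~\ref{lm:systems}(a) and (F1), the members of $\cS$ correspond to the drawings in the class of $D_0$, up to isomorphism. Those without ties correspond to the good drawings equivalent to $D_0$.

The hyperplanes $t_{e,f}=t_{e,g}$ cut the cube $[0,1]^N$ into a polyhedral complex. The vectors with a given system $s$ form a relatively open cell $C_s$, and $C_{s'}$ is a face of $C_s$ exactly when $s\le s'$. The space $M$ of the class is the union of the $C_s$ with $s\in\cS$.

Consider the barycentric subdivision of the complex. Each open simplex lies in the largest cell of the chain that defines it. For a point of $M$, shrink linearly to zero its barycentric coordinates at cells outside $\cS$, rescaling the others. The point stays in its cell throughout. This is a deformation retraction of $M$ onto the order complex of $\cS$. So $M$ is contractible, by Lemma~\ref{lm:systems}(c).

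We turn to Corollary~\ref{co:relations}. Let $s\in\cS$. For each crossing point $p$ of its drawing, let $E_p$ be the set of edges through $p$, and put $d(s)=\sum_p(|E_p|-2)$. We show that
\begin{equation}\label{eq:sphere}
\cS_{<s}\ \text{is homotopy equivalent to a sphere of dimension } d(s)-1.
\end{equation}
(This can also be deduced from \cite{sz}.) Ties at different points are broken independently, so $\cS_{\le s}$ is the product of the posets $\cS(E_p)$. For $A\subseteq E_p$, the poset $\cS(A)$ has a greatest element, in which everything is tied. Let $\cS'(A)$ be the rest. By (Q3), it suffices to show that $\cS'(A)\simeq S^{|A|-3}$ for $|A|\ge2$.

For $|A|=2$, the poset $\cS'(A)$ is empty, as required. Let $A=B+e$ with $|B|\ge2$. By Lemmas~\ref{lm:systems}(b) and~\ref{lm:babson}, $\pi$ is a homotopy equivalence from $\pi^{-1}(\cS'(B))$ to $\cS'(B)$. The poset $\cS'(A)$ has just two more elements, in which $e$ passes on one side or the other of the common point of $B$. They are maximal, and $\pi$ maps the set strictly below either of them isomorphically onto $\cS'(B)$. Thus $\cS'(A)$ is homotopy equivalent to the suspension of $\cS'(B)$, and (\ref{eq:sphere}) follows.

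The systems with $d(s)\le2$ form a down-closed subset of $\cS$, which is the face poset of a $2$-complex. Its vertices are the good drawings, and its edges are the Reidemeister moves. It has a square for each drawing with $d(s)=2$ and two triple points, and an octagon for each with $d(s)=2$ and a quadruple point. Add the other elements of $\cS$ one at a time, in an order extending $<$. By (\ref{eq:sphere}), each step attaches a cone along a simply connected subcomplex, which changes neither $\pi_0$ nor $\pi_1$. Since $\cS$ is contractible, the $2$-complex is simply connected. This is the assertion of Corollary~\ref{co:relations}.
\end{proof}

\section{Proof of the Three-Edge Theorem}\label{sec:three}

Let $D_1$ and $D_2$ be good drawings of a connected graph $G$ with the same extended rotation scheme. Let $\delta$ be the difference between their functions $\tau$. We say that $e$ \emph{swaps} $f$ and $g$ if $\delta(e;f,g)\ne0$, that is, if $e$ meets $f$ and $g$ in different orders in the two drawings. The drawings are \emph{compatible} if
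\[
\delta(e;f,g)=\delta(f;g,e)=\delta(g;e,f)\qquad\text{for all distinct edges } e,f,g.
\]
Suppose they are compatible and $e$ swaps $f$ and $g$. Then the three edges pairwise cross, each swaps the other two, and by (F2) they have a pre-Reidemeister triangle in $D_1$. We call such a triple \emph{reversed}.

For complete and complete multipartite graphs, the next lemma corresponds to key steps in \cite{g05,amrs,ach}. Here we need only that $G$ is connected.

\begin{lemma}\label{lm:empty}
If $D_1$ and $D_2$ are compatible, then the triangle of a reversed triple contains no vertex.
\end{lemma}

\begin{proof}
We work in $D_1$. A pre-Reidemeister triangle lies on one side of each of its edges, and its other two segments both leave that edge on this side. Let $\Delta$ be the triangle of the reversed triple $\{e,f,g\}$. The side of $e$, $f$, or $g$ on which $\Delta$ lies is its \emph{inner} side.

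Suppose $\Delta$ contains a vertex. Since $G$ is connected, some edge $h$ runs from a vertex in $\Delta$ to a vertex outside. We may assume that it first leaves $\Delta$ across $e$. Then $h$ crosses $e$ from the inner side to the outer, and it does so before any crossing with $f$ or $g$.

If $\{e,f,h\}$ is reversed, then its triangle therefore lies on the outer side of $e$, whereas $\Delta$ lies on the inner side. The same holds for $\{e,g,h\}$. Hence:
\begin{itemize}[itemsep=0pt]
\item[(1)] if $\{e,f,h\}$ is reversed, then $e$ is between $h$ and $g$ along $f$;
\item[(2)] if $\{e,g,h\}$ is reversed, then $e$ is between $h$ and $f$ along $g$.
\end{itemize}

Along $e$, the edge $h$ is between $f$ and $g$. As $e$ swaps $f$ and $g$, it swaps $h$ with one of them, say $f$. By (1), $f$ meets $h,e,g$ in this order. It swaps $h$ with $e$, and $e$ with $g$, so it swaps $h$ with $g$. Thus $\{f,g,h\}$ is reversed. Its triangle $\Delta'$ has $\times_{e,f}$ in the interior of its $f$-segment.

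Suppose $\Delta'$ is on the inner side of $f$. The part of $e$ from $\times_{e,f}$ to $\times_{e,h}$ starts into $\Delta'$ and crosses none of $f,g,h$ on the way. So $\times_{e,h}$ is on the $h$-segment of $\Delta'$. This is impossible, because $h$ meets $e$ before both $f$ and $g$.

So $\Delta'$ is on the outer side of $f$, and $g$ meets $h,f,e$ in this order. It swaps $h$ with $f$, and $f$ with $e$, so it swaps $h$ with $e$. Now $\{e,g,h\}$ is reversed, and the order along $g$ contradicts (2).
\end{proof}

\begin{lemma}\label{lm:compatible}
Two good drawings of a connected graph are equivalent if and only if they have the same extended rotation scheme and are compatible.
\end{lemma}

\begin{proof}
By (F2) and (F3), Reidemeister moves preserve the extended rotation scheme and all the differences $\tau(e;f,g)-\tau(f;g,e)$. This gives one direction.

For the other, take $D_0=D_1$ in Section~\ref{sec:contract}. By Lemma~\ref{lm:empty}, every reversed triple is free. So the system of $D_2$ satisfies (A1), and compatibility gives (A2). Lemma~\ref{lm:systems}(a) and (F1) show that $D_2$ is equivalent to $D_1$.
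\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
On any subdrawing, a Reidemeister move acts as a Reidemeister move or as an isotopy. So equivalent drawings have equivalent subdrawings.

Conversely, suppose that all the subdrawings with at most three edges are equivalent. The extended rotation scheme and the differences $\tau(e;f,g)-\tau(f;g,e)$ can be read from these subdrawings, and Reidemeister moves preserve them. Hence Lemma~\ref{lm:compatible} applies.
\end{proof}

\section{Proof of the Crossing Pairs Theorem}

For sufficiency, we recover from the crossing pairs first the rotations, then the directions of the crossings, and finally compatibility. Three constructions then prove necessity.

Our first lemma was proved by Aichholzer, Vogtenhuber, and Weinberger \cite{avw}, with the help of a computer, for complete multipartite graphs whose parts all have at least three vertices. The parity argument for theta graphs goes back to Lov\'asz, Pach, and Szegedy \cite{lps}. Chains of theta graphs are used in a similar way in \cite{hkrs}.

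\begin{lemma}\label{lm:rotation}
If two good drawings of a $3$-connected graph $G$ have the same crossing pairs, then their rotations are either all equal or all opposite.
\end{lemma}

\begin{proof}
A \emph{claw} is a set of three edges at one vertex. Let $\sigma$ of a claw be $0$ if its cyclic order is the same in both drawings, and $1$ if not. We must show that $\sigma$ is constant.

Let $P_1,P_2,P_3$ be internally disjoint paths from $p$ to $q$. In either drawing, properly $2$-colour the regions of the closed curve $P_1\cup P_2$. The colour to the left of the curve changes whenever the curve passes through a self-crossing. The colour along $P_3$ changes whenever $P_3$ crosses the curve. So $P_3$ starts and ends on the same side of the curve exactly when the number of crossings between different paths is even. This number is the same in both drawings. Therefore the claws of $P_1,P_2,P_3$ at $p$ and at $q$ have the same $\sigma$.

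By Menger's Theorem, it now suffices to show that all claws at one vertex $p$ have the same $\sigma$. For this it is enough to compare the claws from $p$ to four neighbours $a,b,c,d$. Call the pairing $ab|cd$ \emph{linked} if $G-p$ has disjoint paths $P$ from $a$ to $b$ and $Q$ from $c$ to $d$. As $G-p$ is $2$-connected, Menger's Theorem shows that at least two of the three pairings are linked, say $ab|cd$ and $ac|bd$.

For $ab|cd$, let $R$ be a shortest path in $G-p$ from $P$ to $Q$, starting at $q\in P$. There are three internally disjoint paths from $p$ to $q$: two through $a$ and $b$ along $P$, and one through $c$ along $Q$ and $R$. Using $d$ in place of $c$ gives the same claw at $q$. Thus $\sigma(abc)=\sigma(abd)$ and, symmetrically, $\sigma(acd)=\sigma(bcd)$. The pairing $ac|bd$ gives $\sigma(abc)=\sigma(acd)$, so all four values agree.
\end{proof}

\begin{lemma}\label{lm:signs}
Let $G$ satisfy (C1) and (C3). Two good drawings of $G$ with the same rotation scheme and the same crossing pairs have the same extended rotation scheme.
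\end{lemma}

\begin{proof}
Define $\eta(e,f)\in\mathbb Z_2$ to be $1$ if $e$ and $f$ cross in different directions in the two drawings, and $0$ otherwise. It is symmetric, and vanishes on edges with a common end.

A $3$-cycle $T$ is drawn as a simple closed curve; orient it. The rotations and crossing pairs determine on which side of $T$ each other vertex lies: follow a path to it from $T$. They therefore determine on which side each edge $f$ outside $T$ starts and ends, and hence the signed number of crossings of $f$ with $T$. It follows that
\begin{equation}\label{eq:triangle}
\sum_{e\in T}\eta(e,f)=0\qquad\text{for every $3$-cycle $T$ and every edge $f$.}
\end{equation}

By (C3), every edge lies in a $3$-cycle. So it suffices to fix a $3$-cycle $T=t_1t_2t_3$ and to show that
\[
\Phi(e)=\bigl(\eta(e,t_2t_3),\ \eta(e,t_3t_1),\ \eta(e,t_1t_2)\bigr)
\]
is zero for every edge $e$. By (\ref{eq:triangle}), $\Phi$ sums to zero over every $3$-cycle, and $\Phi(e)=0$ as soon as two of its coordinates vanish. In particular $\Phi(e)=0$ if $e$ has an end in $T$. Two more rules follow from (\ref{eq:triangle}).
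\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If the ends of $e$ have a common neighbour in $T$, then $\Phi(e)=0$.
\item If an end of $e$ is adjacent to $t_j$ and $t_k$, where $\{i,j,k\}=\{1,2,3\}$, then the $i$th coordinate of $\Phi(e)$ is zero.
\end{enumerate}
A vertex outside $T$ is \emph{heavy} if it has at least two neighbours in $T$, and \emph{light} otherwise. By (a), $\Phi$ vanishes on edges between heavy vertices.

Suppose first that some light vertex $w$ has no neighbour in $T$. By (C1), it is the only light vertex. The graph induced by its neighbours has no isolated vertex, by (C3), and so is connected, by (C1). Hence $\Phi$ takes the same value on all edges at $w$. For each $i$, a common neighbour of $w$ and $t_i$ is heavy, so (b) shows that some coordinate other than the $i$th is zero. Thus at least two coordinates are zero, and we are done.

Otherwise, by (C1), for each $i$ at most one light vertex is adjacent to $t_i$. Call it $w_i$ if it exists, and let $z_i$ be a common neighbour of $w_i$ and $t_i$. Then $z_i$ is heavy, and $\Phi(w_iz_i)=0$ by (a).

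Consider an edge from a light vertex, say $w_1$, to a heavy vertex $y$. We have $\Phi(w_1y)=0$ if $y$ is adjacent to $t_1$ or to $z_1$. So assume that $t_1z_1$ misses $y$; then $y$ is adjacent to $t_2$ and $t_3$. Let $u$ be a common neighbour of $w_1$ and $y$. It is not in $T$, and by (C1) it is adjacent to $t_1$ or $z_1$. If $u$ is heavy, then $\Phi(w_1y)=\Phi(w_1u)=0$. If $u$ is light, say $u=w_2$, then it is adjacent to $z_1$, and $\Phi(w_2y)=0$ by (a). Hence
\[
\Phi(w_1y)=\Phi(w_1w_2)=\Phi(z_1w_2).
\]
Rule (b) at $y$ shows that the first coordinate of this vector is zero, and rule (b) at $z_1$ shows that another one is. So $\Phi(w_1y)=0$.

Finally, consider an edge between light vertices. If its ends have a heavy common neighbour, then $\Phi$ vanishes on it. Otherwise it lies in the $3$-cycle $w_1w_2w_3$. For each $i$, the edge $t_iz_i$ does not miss both of the other light vertices. So $z_i$ is adjacent to some $w_j$ with $j\ne i$, and $\Phi(w_iw_j)=0$. Thus $\Phi$ vanishes on two edges of this cycle, and hence on the third.
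\end{proof}

In the next two lemmas, $G$ is connected and satisfies (C1), and $D_1$ and $D_2$ are good drawings of $G$ with the same extended rotation scheme. For complete multipartite graphs, both lemmas follow from \cite{ach}.

\begin{lemma}\label{lm:adjacent}
No edge swaps two edges that have a common end.
\end{lemma}

\begin{proof}
Suppose $e=uv$ swaps $f=zx$ and $g=zy$. Orient $f$ and $g$ away from $z$. In each drawing, let $\Gamma$ be the simple closed curve made of the segments of $f$ and $g$ from $z$ to $e$ and the segment of $e$ between them. Two tails leave $\Gamma$ at each of $\times_{e,f}$ and $\times_{e,g}$. All four are on the same side of $\Gamma$ if $f$ and $g$ cross $e$ in the same direction. Otherwise the two pairs are on opposite sides.

By (C1) and symmetry, we may assume that $ux$ is an edge. The subdrawings formed by $e$, $f$, and $ux$ are isomorphic. In them, $ux$ and the segments of $e$ and $f$ from $u$ and $x$ to $\times_{e,f}$ bound a region $R$ that contains neither $v$ nor $z$. An edge entering $R$ across $e$ crosses $e$ in the same direction as $f$. Name the drawings so that $g$ crosses the $e$-segment of $R$ in $D_1$ but not in $D_2$.

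We show that $g$ does not cross $ux$. If it does, then in $D_2$ this is its only crossing with the boundary of $R$, so it enters $R$ there. It then also enters $R$ there in $D_1$, and so leaves $R$ across $e$. Thus $f$ and $g$ cross $e$ in opposite directions. In $D_2$, the tails at $\times_{e,f}$ end at $u$ and $x$, and the tail of $g$ is on the other side of $\Gamma$. The edge $ux$ can cross $\Gamma$ only on $g$, hence at most once, hence not at all. So it cannot reach the tail of $g$ either, a contradiction.

Consequently, in $D_1$ the edge $g$ enters $R$ across $e$ and stays there. So $f$ and $g$ cross $e$ in the same direction, and $y$ is in $R$ in $D_1$ but not in $D_2$.

Suppose an edge $k$ joins $y$ to $u$ or $v$. It does not cross $e$. By the argument just given, with $f$ and $g$ exchanged, it does not cross $f$. So whether $y$ is in $R$ is determined by the rotation at $u$ and by whether $k$ crosses $ux$. This is a contradiction.

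Therefore $e$ misses $y$, and by (C1) some edge $k$ joins $z$ to $u$ or $v$. It crosses none of $e,f,g$, so it lies on the side of $\Gamma$ containing the tails. The other side of $\Gamma$ occupies one of the two angles between $f$ and $g$ at $z$. Now $f$ and $g$ reach $e$ from the same side in both drawings, but in opposite orders. So this angle runs clockwise from $f$ to $g$ in one drawing, and from $g$ to $f$ in the other. The cyclic orders of $f,g,k$ at $z$ then differ, a final contradiction.
\end{proof}

\begin{lemma}\label{lm:disjoint}
The drawings $D_1$ and $D_2$ are compatible.
\end{lemma}

\begin{proof}
If two of $e,f,g$ have a common end, then all three values of $\delta$ are zero, by Lemma~\ref{lm:adjacent}. So assume that they have six distinct ends. Call one of the three edges \emph{attached} if each of its ends has a neighbour among the ends of the other two. At least two are attached, since otherwise one of the edges would miss an end of each of the others. So it suffices to show that $\delta(f;g,e)=\delta(g;e,f)$ when $e$ is attached.

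Both values are zero unless $f$ and $g$ cross, so suppose they do. By (C1), we may write $f=ab$ and $g=cd$, where $bc$ is an edge. Let $\Gamma$ be the simple closed curve that follows $f$ from $b$ to $\times_{f,g}$, then $g$ to $c$, and then $cb$. Orient these three edges along $\Gamma$.

Let $u$ be an end of $e$. The graph induced by $a,b,c,d,u$ is connected, and in it any two edges crossing a third have a common end. By Lemma~\ref{lm:adjacent} and (F1), its two drawings are isomorphic. So each end of $e$ is on the same side of $\Gamma$ in $D_1$ as in $D_2$. Hence the signed number of crossings of $e$ with $\Gamma$ is the same in both drawings. This number is
\[
\tfrac12\,\eps(f,e)\bigl(1+\omega(f;e,g)\bigr)+\tfrac12\,\eps(g,e)\bigl(1+\omega(g;f,e)\bigr)+\eps(cb,e).
\]
Apart from terms that depend only on $\eps$, it equals $\frac12\eps(f,g)\bigl(\tau(g;e,f)-\tau(f;g,e)\bigr)$. The required equality follows.
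\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}]
Suppose (C1)--(C3) hold. If a set of at most two vertices separated $G$, then by (C2) each remaining component would contain an edge, contrary to (C1). So $G$ is $3$-connected. Take two good drawings with the same crossing pairs. By Lemma~\ref{lm:rotation}, after reflecting one of them if necessary, they have the same rotation scheme. Lemmas~\ref{lm:signs}, \ref{lm:disjoint}, and \ref{lm:compatible} now show that they are equivalent.

For the converse, we construct drawings $D_1$ and $D_2$ with the same crossing pairs that are not equivalent, even after a reflection. Reflection reverses the direction of every crossing and the cyclic order of every claw. So it is enough that $D_1$ and $D_2$ be inequivalent, and agree on the direction of some crossing or the cyclic order of some claw. To \emph{drag} a vertex along an arc is to move it along the arc, with the edges already drawn at it following in a narrow bundle and not crossing each other.

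\medskip\noindent\textbf{Case 1:} \emph{an edge $uv$ misses two vertices $x$ and $y$.}

The construction is a variant of the example for $K_n$ minus a $4$-cycle in \cite{ach}. On the boundary of the square $[-2,2]^2$, put $u=(-2,0)$, $v=(2,0)$, $x=(0,2)$, and $y=(0,-2)$. Make a good drawing of all other vertices, and of all edges except $uv$ and $xy$, in the complementary disc of the sphere. Draw $uv$ straight. For $D_1$, drag $x$ straight to $(-1,-1)$ and $y$ straight to $(1,1)$. For $D_2$, drag them to $(1,-1)$ and $(-1,1)$ instead. Finally draw $xy$ straight, if it is an edge.

Both drawings are good, since no edge joins $\{x,y\}$ to $\{u,v\}$, and they have the same extended rotation scheme. As $G$ is connected, there are distinct edges $f$ at $x$ and $g$ at $y$. The edge $uv$ swaps $f$ and $g$. But $f$ does not swap $g$ and $uv$, since its crossing with $uv$ is the one nearest $x$ in both drawings. By Lemma~\ref{lm:compatible}, the drawings are inequivalent.

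\medskip
In the remaining cases we assume (C1).

\medskip\noindent\textbf{Case 2:} \emph{some vertex $w$ has degree $1$, or has degree $2$ while (C3) holds.}

Suppose $w$ has the single neighbour $p$. By (C1), $p$ has degree at least $3$. The graph $G-w$ is connected and has at least four vertices. So it has a claw, or it is a path or cycle that can be drawn with a crossing. Fix a good drawing of it with a claw or a crossing, and add an uncrossed edge $pw$ in two different angles at $p$.

Suppose instead that $w$ has two neighbours $p$ and $q$. They are adjacent by (C3), and we may assume that $p$ has a third neighbour $p'$. The edge $pp'$ lies in a $3$-cycle, which avoids $w$. So the connected graph $G-w$ has a claw. Fix a good drawing of $G-w$ in which $pq$ is uncrossed, and add the path $pwq$ close to $pq$, on one side or the other.

In both situations, the two drawings agree on $G-w$ and have different rotations at $p$.

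\medskip\noindent\textbf{Case 3:} \emph{all degrees are at least $2$, and two vertices $w$ and $c$ have no common neighbour.}

Put $w=(-1,0)$ and $c=(1,0)$. Place the other vertices in general position inside the unit disc, with the neighbours of $w$ in the left half and those of $c$ in the right half. Draw all edges except $wc$ straight. For $D_1$, drag $w$ along the polygonal path through $(-2,0)$, $(-2,2)$, $(1,3)$, and drag $c$ along the mirror image of this path in the vertical axis. Then draw $wc$ straight, if it is an edge. For $D_2$, use the reflections of the two paths in the horizontal axis.

The two drawings are good, and have the same crossing pairs and the same rotation scheme. The two non-empty bundles cross in opposite directions in $D_1$ and $D_2$, so the drawings are inequivalent. If $G$ has a claw, we are done. Otherwise $G$ is a cycle, and by (C1) it is a $5$-cycle $watbc$; we may take $w$ and $c$ to be adjacent. Place $t$ so that $tb$ crosses $wa$ inside the disc. This crossing has the same direction in both drawings.

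\medskip
These cases cover every failure of (C1), (C2), or (C3).
\end{proof}

\end{document}
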